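\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Xh}{\widehat{X}}

\title{Breaking the Label Barrier with Data-Mined Variables:\\ Optimal Rates for the Measurement Error Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A covariate mined from text or images is typically labeled by hand on $n$ records and only predicted on $N\gg n$ others. Corrections that measure the prediction error on the labeled records stop improving at order $n^{-1/2}$, however large $N$ is. We determine the best precision that any method can attain in linear regression. For a continuous covariate, this barrier cannot be passed. For a covariate with $K$ levels it can, provided the shape of the regression error does not vary with the covariates. The minimax rate is then $n^{-1/2}(n/N)^{1/(2K+2)}$, which is $n^{-1/3}N^{-1/6}$ in the binary case. This is polynomially faster than either sample allows on its own. We construct a confidence set that is valid in finite samples for every classifier. Its size matches a lower bound simultaneously in the two sample sizes, the effect size, the classification error, and the tolerated variation in the error's shape. The lower bound covers all learning algorithms and all adaptive labeling schemes. For unordered categories the barrier also breaks, and we give a procedure that is optimal instance by instance, up to constant factors in the sample sizes.
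\end{abstract}

\section{Introduction}

Many regressors in applied work are now produced by a predictive model. The sentiment of a review, the slant of an article and the content of a photograph are coded by hand for a few thousand records and predicted for millions. The prediction errors then act as measurement error and bias the regression (Yang et al., 2018).

Yang, McFowland, Burtch and Adomavicius (2020) address this problem with ForestIV, which uses the trees of a random forest as instruments for one another. Their goal is an estimate that is as trustworthy as the regression on the labeled records and gains precision from the unlabeled ones. They support the method with an asymptotic argument about instrument validity and with simulations. This leaves a basic question open: \textit{with a given number of labels, how much precision can unlabeled data provide?}

Existing theory offers two partial answers. Methods that estimate the prediction error from the labels, including prediction-powered inference, retain a term of order $n^{-1/2}$ unless the predictions become perfect. We call this the \textit{label barrier}. On the other hand, higher moments of the outcome can identify the effect of a misclassified discrete regressor without any labels (Chen, Hu and Lewbel, 2009). That route gives root-$N$ estimates at a fixed distribution, but it degenerates as the effect $\beta$ approaches zero. Neither answer says what the two samples can achieve together.

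In this paper we answer the question. Suppose the covariate has $K$ levels and the best available classifier has error rate $\pi\ge 1/n$. Suppose also that the first $K+1$ conditional moments of the regression error are constant to within $\omega$. We show that the optimal precision for $\beta$ is of order
\begin{equation}\label{eq:headline}
\frac1{\sqrt N}+\min\left\{|\beta|\sqrt{\frac{\pi}{n}},\ \frac{N^{-1/2}+\omega}{|\beta|^{K}}\right\}.
\end{equation}
The first entry of the minimum is the label barrier, and it is small for weak effects. The second is small for strong effects. When $\omega=0$ and $\pi$ is fixed, the worst case over $\beta$ is $n^{-1/2}(n/N)^{1/(2K+2)}$.

The paper makes three contributions. First, we construct a confidence set, which we call \textit{PolyIV}, that attains (\ref{eq:headline}) without knowledge of $\beta$ or $\pi$. Its validity requires nothing of the prediction errors, which may be correlated with the true covariate and with the controls. Second, we prove a matching lower bound. It holds at individual distributions and for every procedure, including those that choose which records to label. It also shows that the barrier is real when the covariate is continuous or when only exogeneity is assumed. Third, we treat unordered categories, where we break the barrier uniformly and prove instance optimality.

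\section{Optimal Inference with a Continuous Covariate}

This section sets up the problem and treats the continuous case, which serves as our baseline. Related work is reviewed in Appendix~\ref{app:lit}, and all proofs are in Appendix~\ref{app:proofs}.

\subsection{Problem Formulation}

The model is
\begin{equation}\label{eq:model}
Y=\beta X+\gamma^\top Z+\varepsilon,\qquad \theta=(\beta,\gamma),
\end{equation}
where the controls $Z\in\mathbb R^p$ have first coordinate $1$. Let $F$ be the raw data, such as a text, from which $X$ is mined. The sample $D_{label}$ consists of $n$ independent copies of $(Y,X,F,Z)$. The sample $D_{unlabel}$ consists of $N\ge n$ further independent copies of $(Y,F,Z)$. We write $\E_n$ and $\E_N$ for averages over them.

A learner supplies a prediction $\Xh$ and a vector $W\in\mathbb R^q$ of instruments, both functions of $(F,Z)$. It is trained on separate records, on which we condition. Reserving half of the labels for training affects only constants. In the lower bounds, $n$ counts all labels, including those used for training. Put
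\[
\sigma^2=\E(X-\Xh)^2,\qquad \tau=N^{-1/2},\qquad \delta=\sigma/\sqrt n+1/n .
\]

\textit{Assumption 1} (Exogeneity and bounds). $\E[\varepsilon\mid X,F,Z]=0$. For a known constant $B$, each of $|X|$, $|\Xh|$, $|Z|$, $|W|$, $|\theta|$ and $\E\varepsilon^2$ is at most $B$.

Thus the raw data affect the mean outcome only through $X$ and $Z$. Throughout, $|\cdot|$ is the Euclidean or Frobenius norm, and $\alpha\in(0,1/4)$ is fixed. The positive constants $c,C,n_0$ may depend on $\alpha$, the dimensions, the levels of $X$, and the constants $B,\kappa,L_j$ in our assumptions. Unless stated otherwise, they do not depend on $n,N,\beta,\sigma,\pi$ or $\omega$.

\subsection{Criteria of Optimality}

A confidence set is \textit{honest} if it covers $\theta$ with probability at least $1-\alpha$ under every distribution in the model. We say that a distribution $Q$ has a \textit{twin at distance} $\rho$ if the model contains a $Q'$ such that $|\theta'-\theta|\ge\rho$ and the laws of the entire data set under $Q$ and $Q'$ are within $\alpha$ in total variation. A twin has two consequences:
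\begin{itemize}
\item Every honest set contains both $\theta$ and $\theta'$, and so has diameter at least $\rho$, with $Q$-probability at least $1-3\alpha$.
\item Every estimator errs by at least $\rho/2$ with probability at least $3/8$, under $Q$ or under $Q'$.
\end{itemize}
In Theorems~\ref{thm:cont} and~\ref{thm:lower} the twins have the same $\gamma$ as $Q$, so these statements concern $\beta$ itself.

We prove lower bounds at \textit{regular} distributions. At such a distribution, $\varepsilon$ is independent of $(X,F,Z)$ and has a smooth positive density $\varphi$ with $|\varphi^{(j)}|\le L_j\varphi$ for each $j$. In addition, the bounds on $|\theta|$ and on the moments of $\varepsilon$ hold with $B/2$ in place of $B$. The derivative condition holds for logistic and Student densities, and for any law convolved with a logistic one. Our upper bounds do not need regularity.

\subsection{Theoretical Results}

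Any function of $(F,Z)$ is a valid instrument for the \textit{true} covariate. The labels are needed only to estimate the first stage. For a candidate $(b,g)$, define
\begin{align*}
\widehat m_0(b,g)&=\E_N\big[W(Y-b\Xh-g^\top Z)\big]-b\,\E_n\big[W(X-\Xh)\big],\\
\widehat\delta&=n^{-1}\big(1+n\,\E_n(X-\Xh)^2\big)^{1/2},\\
\C_0&=\big\{(b,g): |(b,g)|\le B,\ |\widehat m_0(b,g)|\le\Lambda(\tau+|b|\widehat\delta)\big\}.
\end{align*}
Here and below, $\Lambda$ is a sufficiently large constant that depends only on $\alpha$, $B$, the dimensions and the levels of $X$.

\begin{theorem}\label{thm:cont}
Consider the model defined by Assumption 1.

(a) The set $\C_0$ is honest. Suppose that $|\E[W(X,Z^\top)]v|\ge\kappa|v|$ for all $v$, where $\kappa>0$, and that $n\ge n_0$. Then, with probability at least $1-\alpha$, the set $\C_0$ contains $\theta$ and lies within $C(\tau+|\beta|\delta)$ of it.

(b) Let $Q$ be regular and $\varsigma\in(0,1]$. Suppose that for $1\le s\le2$, the laws of $(X,F,Z)$ and $(X/s,F,Z)$ are within Hellinger distance $(s-1)/\varsigma$. Then $Q$ has a twin at distance $c(\tau+|\beta|\varsigma/\sqrt n)$.
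\end{theorem}

The condition in (b) holds with $\varsigma\asymp\sigma$ when, for example, $X=\Xh+\sigma\xi$ and $\xi$ is independent noise whose density has a smooth, compactly supported square root. The two bounds then agree if $\sigma^2\ge1/n$. The obstacle is that unlabeled data cannot reveal the units of $X$. No choice of instruments, by ForestIV or by any other method, can remove it.

\section{Optimal Inference with a Discrete Covariate}

Now let $X$ take $K\ge2$ known values $x_1<\dots<x_K$. We center them so that $\sum_kx_k=0$, which only changes the intercept. Let $e(X)\in\{0,1\}^K$ indicate the level. If $\Xh$ is a predicted level, then $\sigma^2$ is of the order of the misclassification rate.

\textit{Assumption 2} (Stable error shape). $\E\varepsilon^{2K+2}\le B$. For a known $\omega\ge0$ and $j=2,\dots,K+1$, we have $|\E[\varepsilon^j\mid X,F,Z]-\E\varepsilon^j|\le\omega$.

\textit{Assumption 3} (Relevance). For some $\kappa>0$ and all $v\in\mathbb R^{Kp}$, we have $|\E[W(e(X)\otimes Z)^\top]v|\ge\kappa|v|$.

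The distribution of $\varepsilon$ is unknown. Independent errors, as in the simulations of Yang et al.\ (2020), have $\omega=0$. A natural choice of $W$ is the vector of predicted class probabilities, interacted with $Z$. If those probabilities are exact, the matrix in Assumption 3 is $\E[WW^\top]$, so the assumption only excludes collinearity. If $Z=1$ and $W=e(\Xh)$, it says that the confusion matrix is invertible.

\subsection{The PolyIV Procedure}

Define the polynomials
\[
P_{b,1}(y)=\prod_{k=1}^K(y-bx_k),\qquad P_{b,2}(y)=y\,P_{b,1}(y).
\]
At $b=\beta$, both vanish at $y=\beta X$, \textit{whichever level $X$ takes}. They therefore give restrictions that can be checked without labels, once the effect of $\varepsilon$ has been removed.

Let $\partial$ denote differentiation. On polynomials of degree at most $K+1$, the operators $1+\sum_{j=2}^{K+1}v_j\partial^j$ form a commutative group under composition. Averaging $f(t+\varepsilon)$ over $\varepsilon$ applies to $f$ the element
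\[
M=1+\sum_{j=2}^{K+1}\frac{\E\varepsilon^j}{j!}\,\partial^j .
\]
The coefficients of $M^{-1}$ are bounded in absolute value by a constant $B'$ that depends only on $B$ and $K$. Let $\mathcal V$ consist of the group elements whose coefficients obey this bound. The procedure has three steps.

\begin{itemize}
\item \textbf{Step 1 Localization.} Compute $\C_0$. This step uses both samples.
\item \textbf{Step 2 Polynomial Restrictions.} For $V\in\mathcal V$ and $i=1,2$, compute
\[
\widehat m_i(b,g,V)=\E_N\big[W\cdot(VP_{b,i})(Y-g^\top Z)\big].
\]
This step uses only $D_{unlabel}$.
\item \textbf{Step 3 Estimation.} Report
\[
\C=\Big\{(b,g)\in\C_0:\ \min_{V\in\mathcal V}\max_{i=1,2}|\widehat m_i(b,g,V)|\le\Lambda(\tau+\omega)\Big\}.
\]
Any point of $\C$ serves as an estimate. If $\C$ is empty, use zero.
\end{itemize}

For a binary covariate coded as $\pm1/2$, write $y=Y-g^\top Z$. Step 2 then asks that $W$ be orthogonal to
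\[
y^2-b^2/4-\mu_2\qquad\text{and}\qquad y^3-(b^2/4+3\mu_2)\,y-\mu_3
\]
for some constants $\mu_2$ and $\mu_3$.

\subsection{Theoretical Results}

For $t>0$, define
\[
r(t)=\tau+\min\big\{|\beta|\,t,\ (\tau+\omega)/|\beta|^K\big\},
\]
with $r(t)=\tau$ when $\beta=0$.

\begin{theorem}\label{thm:upper}
The set $\C$ is honest under Assumptions 1--2. Suppose that Assumption 3 also holds and that $n\ge n_0$. Then, with probability at least $1-\alpha$, the set $\C$ contains $\theta$ and lies within $C\,r(\delta)$ of it.
\end{theorem}

A poor classifier can thus make the set large, but cannot make it invalid. When $\omega=0$, a \textit{fixed} number of labels gives root-$N$ precision at each $\beta\ne0$.

For the lower bound we give the researcher more freedom. Under \textit{adaptive labeling}, she first sees $(Y,F,Z)$ for all $n+N$ records. She then chooses $n$ records to label, one at a time, using everything seen so far. Labeling the first $n$ records recovers the original design.

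\begin{theorem}\label{thm:lower}
Consider the model defined by Assumptions 1--2. Let $Q$ be regular, with $\Pr(X=x_k\mid F,Z)\ge\pi>0$ for every $k$. Then $Q$ has a twin at distance
\[
c\,r\big(\min\{\pi,\sqrt{\pi/n}\}\big),
\]
under every adaptive labeling scheme. If $\omega=0$, the twin also has an error independent of $(X,F,Z)$.
\end{theorem}

The two theorems match when $\pi\ge1/n$ and $\sigma^2\le C\pi$, and this gives (\ref{eq:headline}). The match holds at each such distribution, for any feature space. In particular, PolyIV loses nothing by not knowing $\beta$ or $\pi$.

The exponent has a simple source. If the spacing of the levels is stretched by a factor $1+h$, the class probabilities and the error law can be adjusted so that the first $K$ conditional moments of $Y$ do not change. The remaining discrepancy has order $h|\beta|^{K+1}$. The unlabeled data detect it once it exceeds $\tau+\omega$. The labels detect the change in class probabilities once $h$ exceeds $\sqrt{\pi/n}$.

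\begin{corollary}\label{cor:minimax}
Let $\omega=0$, $n\ge n_0$ and $1/n\le\pi\le1$, and put
\[
r^*=N^{-1/2}+(\pi/n)^{K/(2K+2)}\,N^{-1/(2K+2)}.
\]
Under Assumptions 1--3 and $\sigma^2\le\pi$, the PolyIV estimate is within $Cr^*$ of $\theta$ with probability at least $1-\alpha$. Conversely, let $B$ be large and $\kappa$ small. Then every estimator errs by at least $cr^*$ with probability at least $3/8$ at some such distribution, already when $Z=1$ and $F$ is a noisy copy of $X$.
\end{corollary}

We make three observations. First, fix $\pi$. The labeled sample alone gives the rate $n^{-1/2}$. The unlabeled sample alone gives at best $N^{-1/(2K+2)}$, by Theorem~\ref{thm:lower} with $n=1$. Together they give $n^{-K/(2K+2)}N^{-1/(2K+2)}$, which improves on both when $1\ll n\ll N$.

Second, within the range of the corollary, the precision $N^{-1/2}$ of a fully labeled sample is attainable uniformly in $\beta$ if and only if $n$ is at least of order $\pi N$.

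Third, for any fixed $\omega>0$, the rate (\ref{eq:headline}) is of order $N^{-1/2}+|\beta|\sqrt{\pi/n}$. A method whose validity rests on exogeneity alone therefore cannot pass the barrier, even at a distribution whose errors happen to be independent.

\section{Optimal Inference with a Categorical Covariate}\label{sec:cat}

Topics and demographic groups have no natural spacing, so each category needs its own coefficient. Let $X\in\{1,\dots,K\}$ and
\[
Y=\theta_X+\varepsilon,\qquad \theta\in\mathbb R^K .
\]
We take $Z=1$. Discrete controls can be handled cell by cell. The new difficulty is that some coefficients may nearly coincide while others are far apart.

We keep Assumption 1, without its bounds on $X$ and $\Xh$. Assumption 3 now concerns the matrix $A=\E[We(X)^\top]$. We replace Assumption 2 by the following.

\textit{Assumption 4} (Stable error shape, categorical case). $\E\varepsilon^{4K-2}\le B$, and $\E[\varepsilon^j\mid X,F]=\E\varepsilon^j$ for $j\le2K-1$.

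Let $\C_{cat}$ consist of the vectors $\theta'$ with $|\theta'|\le B$ for which there are a matrix $A'$, with columns $A'_l$, and numbers $\mu_0=1$, $\mu_1=0$ and $\mu_2,\dots,\mu_{2K-1}\in[-B-1,B+1]$, such that
\begin{align*}
\big|A'-\E_n[We(X)^\top]\big|&\le\Lambda n^{-1/2},\\
\Big|\E_N[WY^j]-\sum_{l=1}^KA'_l\sum_{i=0}^j\binom ji\mu_i\,(\theta'_l)^{j-i}\Big|&\le\Lambda\tau\qquad(0\le j\le 2K-1).
\end{align*}

\begin{theorem}\label{thm:cat}
The set $\C_{cat}$ is honest under Assumptions 1 and 4. Let $Q$ also satisfy Assumption 3, and let $n\ge n_0$. There is a number $\rho=\rho(Q,n,N)$ such that, with probability at least $1-\alpha$, the set $\C_{cat}$ contains $\theta$ and lies within $\rho$ of it. This number has two properties.

(a) $\rho\le C\,n^{-1/2}(n/N)^{1/(4K-2)}$.

(b) Suppose that $Q$ is regular and $\Pr(X=k\mid F)\ge\pi>0$ for every $k$. Then, for sample sizes $\lfloor cn\rfloor$ and $\lfloor cN\rfloor$, the distribution $Q$ has a twin at distance $c\rho$ under every adaptive labeling scheme. Here $c$ and $n_0$ may depend on $\pi$.
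\end{theorem}

Part (a) breaks the barrier uniformly over all configurations of the coefficients. Part (b) says that, at each such $Q$, no honest set can be much smaller than ours while using a small constant fraction of the data.

\section{Conclusion and Future Work}

The value of unlabeled data depends on whether the mined variable is discrete. For a continuous variable, the labels must fix its scale, and they limit the precision for every nonzero effect. For a discrete variable with a stable error shape, the outcomes also carry information about the scale, and (\ref{eq:headline}) states how much.

Several questions remain. For unordered categories, Theorem~\ref{thm:cat} and Corollary~\ref{cor:minimax} place the worst-case exponent of $n/N$ between $1/(4K-2)$ and $1/(2K+2)$. These agree for $K=2$, but we have not determined the exponent for $K\ge3$. Our results concern rates. The thresholds we use are conservative, and we report no simulations. The lower bounds do not cover exactly Gaussian errors, although the upper bounds do. Sharp constants and nonlinear outcome models are natural next steps.

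\appendix
\section*{Appendix}

\section{Relevant Literature}\label{app:lit}

\subsection{Corrections Based on Labeled Data}

Estimation with a validation sample is a classical subject (Robins, Rotnitzky and Zhao, 1994; Chen, Hong and Tarozzi, 2008). Versions for machine predictions include prediction-powered inference (Angelopoulos et al., 2023), design-based supervised learning (Egami et al., 2023) and active inference (Zrnic and Cand\`es, 2024). These methods do not need Assumption 1 or any restriction on the shape of the errors, and their variance has a component of order $1/n$. Battaglia et al.\ (2025) correct the bias when the prediction error shrinks with the sample size, and they also propose joint likelihood estimation. Risebrow and Berrett (2026) derive minimax rates for semi-supervised linear regression with missing covariates.

The moment $\widehat m_0$ is a two-sample instrumental variable moment (Angrist and Krueger, 1992). Fong and Tyler (2021) used predictions as instruments for the true covariate in this way. We claim no novelty for the idea behind Theorem~\ref{thm:cont}(a). Our confidence sets invert moment tests, following Anderson and Rubin (1949).

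\subsection{Identification without Labels}

The closest earlier work is that of Chen, Hu and Lewbel (2008, 2009). They identify regressions with a misclassified discrete regressor from restrictions on the regression error. The second paper uses a rank condition on the proxy and proves asymptotic normality at a fixed distribution. DiTraglia and Garc\'ia-Jimeno (2019) use second and third moments for an endogenous binary regressor, and they note the weak identification near a zero effect. Loh (2019) uses $K+1$ moments in an instrumental variable model with a $K$-valued regressor. Egami and Shin (2026) replace labels by multiple imperfect measurements.

That higher moments can identify $\beta$ is therefore known. What is new here is the optimal rate with both samples, its uniform attainment, and the lower bounds.

\subsection{Mixtures and Semi-Supervised Learning}

Annihilating the atoms of a mixture by a polynomial goes back to Prony. Lindsay (1989) and Wu and Yang (2020) use such moment methods for mixtures, and the interpolation argument in Lemma~\ref{lem:interp} is standard there. Heinrich and Kahn (2018) obtained the exponent $1/(4K-2)$ for mixtures with a known kernel. Relating two polynomials by a differential operator, as in the proof of Theorem~\ref{thm:lower}, is familiar from finite free convolution (Marcus, Spielman and Srivastava, 2022). \c{T}ifrea et al.\ (2023) show that, in symmetric Gaussian mixtures, two samples cannot improve on the better of their separate rates. Corollary~\ref{cor:minimax} exhibits the opposite behavior.

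\section{Proofs of Theoretical Results}\label{app:proofs}

For a regular density, $\varphi(y+a)\le e^{L_1|a|}\varphi(y)$, so bounded shifts change $\varphi$ by bounded factors. We use this repeatedly, together with Pinsker's inequality and the bound $\mathrm{KL}\le\chi^2$.

\subsection{Proof of Theorem~\ref{thm:cont}}

(a) The sum $n\E_n(X-\Xh)^2$ has mean $n\sigma^2$ and variance at most $4B^2n\sigma^2$. By the Markov and Chebyshev inequalities, $c\delta\le\widehat\delta\le C\delta$ with probability at least $1-\alpha/3$. (When $n\sigma^2$ is below a constant, the lower bound follows from $\widehat\delta\ge1/n$.)

The mean of $\widehat m_0$ is
\[
m_0(b,g)=\E\big[W\{(\beta-b)X+(\gamma-g)^\top Z\}\big].
\]
Apply Chebyshev's inequality to the averages of $WY$, $W\Xh$, $WZ^\top$ and $W(X-\Xh)$. With probability at least $1-\alpha/3$, we get $|\widehat m_0-m_0|\le C(\tau+|b|\delta)$ for all $|(b,g)|\le B$.

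On these two events, $\theta\in\C_0$ if $\Lambda$ is large. Moreover, each $\theta'=(b,g)\in\C_0$ satisfies
\[
\kappa|\theta'-\theta|\le|m_0(b,g)|\le C(\tau+|\beta|\delta)+C\delta|\theta'-\theta|.
\]
Since $\delta\le Cn^{-1/2}$, the last term can be absorbed when $n\ge n_0$.

(b) Changing $\beta$ to $\beta+c\tau$ multiplies the likelihood of a fully labeled record by $1+O(c\tau)$. The divergence for at most $2N$ records is thus $O(c^2)$. This gives a twin at distance $c\tau$, even if all records are labeled. We call it the \textit{parametric twin}.

Next, replace $(X,\beta)$ by $(X/s,s\beta)$, where $s=1+c\varsigma/\sqrt n$. The law of $(Y,F,Z)$ is unchanged. For a labeled record, first change the law of $X$ and then the slope. The two Hellinger distances are at most $(s-1)/\varsigma$ and $C(s-1)$. For $n$ records, the total variation distance is therefore $O(c)$. This gives a twin at distance $c|\beta|\varsigma/\sqrt n$. The larger of the two distances is at least half their sum. \qed

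\subsection{Proof of Theorem~\ref{thm:upper}}

The key step is an identification inequality in which the effect size has been scaled out. It needs no prior bound on the operator that represents the error law.

\begin{lemma}\label{lem:ident}
For $h\in\mathbb R$, $d\in\mathbb R^p$ and $u=(u_2,\dots,u_{K+1})\in\mathbb R^K$, let $G=1+\sum_ju_j\partial^j$ and
\[
\Phi_i(h,d,u)=\E\big[W\cdot(GP_{1+h,i})(X+d^\top Z)\big],\qquad i=1,2.
\]
Under Assumptions 1 and 3, there are $c_0,c_1>0$ such that $|\Phi_1|+|\Phi_2|\ge c_1(|h|+|d|)$ for all $u$, whenever $|h|+|d|\le c_0$.
\end{lemma}

\begin{proof}
Write $P=P_{1,1}$. The derivative of $P_{1+h,1}(x_k)$ with respect to $h$ at zero is $-x_kP^{(1)}(x_k)$. Also, $(yP)^{(j)}=yP^{(j)}+jP^{(j-1)}$. Since $\Phi_i$ is affine in $u$, Taylor expansion in $(h,d)$ gives
\begin{equation}\label{eq:lin}
\big|\Phi_i-\E[Wa_i]\big|\le C(|h|+|d|)(|h|+|d|+|u|)
\end{equation}
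for $|h|+|d|\le1$, where
\[
a_1=P^{(1)}(X)(d^\top Z-hX)+\sum_{j=2}^{K+1}u_jP^{(j)}(X),\qquad
a_2=Xa_1+\sum_{j=2}^{K+1}ju_jP^{(j-1)}(X).
\]
Let $\iota$ be the first unit vector of $\mathbb R^p$, so that $\iota^\top Z=1$. On the event $X=x_k$ we have $a_i=v_{ik}^\top Z$, with
\[
v_{1k}=P^{(1)}(x_k)(d-hx_k\iota)+\iota\sum_ju_jP^{(j)}(x_k),\qquad
v_{2k}=x_kv_{1k}+\iota\sum_jju_jP^{(j-1)}(x_k).
\]

We claim that the linear map $(h,d,u)\mapsto(v_{ik})$ is injective. Suppose all $v_{ik}$ vanish. Then the polynomial $\sum_jju_jP^{(j-1)}$ has $K$ roots and degree at most $K-1$, so it is zero. The polynomials $P^{(1)},\dots,P^{(K)}$ are linearly independent, so $u=0$. The roots of $P$ are simple, so $d=hx_k\iota$ for every $k$. This forces $h=0$ and $d=0$.

Assumption 3 now yields $|\E[Wa_1]|+|\E[Wa_2]|\ge c(|h|+|d|+|u|)$. For small $c_0$, the remainders in (\ref{eq:lin}) add up to at most half of this.
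\end{proof}

We turn to the theorem. For a polynomial $f$ of degree at most $K+1$ with bounded coefficients, and a bounded function $t$ of $(X,Z)$, Assumptions 1--2 give
\[
\E[f(t+\varepsilon)\mid X,F,Z]=(Mf)(t)+O(\omega).
\]
Each $\widehat m_i$ is a linear combination, with bounded coefficients, of finitely many averages of $W$ times a monomial in $(Y,Z)$ of degree at most $K+1$. These averages have variance $O(\tau^2)$. So, with probability at least $1-\alpha/3$,
\begin{equation}\label{eq:unif}
\Big|\widehat m_i(b,g,V)-\E\big[W\cdot(MVP_{b,i})(\beta X+(\gamma-g)^\top Z)\big]\Big|\le C(\tau+\omega)
\end{equation}
for $i=1,2$, all $|(b,g)|\le B$ and all $V\in\mathcal V$. We work on this event and the two events from the proof of Theorem~\ref{thm:cont}(a). At $(b,g,V)=(\beta,\gamma,M^{-1})$, the expectation in (\ref{eq:unif}) is zero. Hence $\theta\in\C$, which proves honesty.

Now suppose Assumption 3 holds. We have $bX+g^\top Z=\sum_ke_k(X)(g+bx_k\iota)^\top Z$, and $\sum_k|g+bx_k\iota|^2=K|g|^2+b^2\sum_kx_k^2$. So the rank condition of Theorem~\ref{thm:cont}(a) holds, with $c\kappa$ in place of $\kappa$. Every $\theta'=(b,g)\in\C$ therefore satisfies
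\begin{equation}\label{eq:loc}
|\theta'-\theta|\le C(\tau+|\beta|\delta).
\end{equation}
If $|\beta|\le C_1\tau$, for a constant $C_1$ chosen below, this is $O(\tau)$ and we are done.

Otherwise write $b=\beta(1+h)$ and $\gamma-g=\beta d$. By (\ref{eq:loc}), $|h|+|d|\le C(1/C_1+\delta)$, which is at most $c_0$ when $C_1$ and $n_0$ are large. Take the $V$ that places $\theta'$ in $\C$, and define $u$ by $MV=1+\sum_j\beta^ju_j\partial^j$. Since $P_{b,i}(\beta y)=\beta^{K+i-1}P_{1+h,i}(y)$, the expectation in (\ref{eq:unif}) equals $\beta^{K+i-1}\Phi_i(h,d,u)$. It is $O(\tau+\omega)$. Using $|\beta|\le B$ and Lemma~\ref{lem:ident}, we obtain
\[
|\theta'-\theta|\le|\beta|(|h|+|d|)\le C(\tau+\omega)/|\beta|^K .
\]
Combining this with (\ref{eq:loc}) completes the proof. \qed

\subsection{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:minimax}}

The next lemma moves the class means and compensates in the class probabilities and the error law.

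\begin{lemma}\label{lem:twin}
Let $Q$ be regular, with $Y=a_k+\gamma^\top Z+\varepsilon$ in class $k$, where $|a|\le C$. Let $\eta=\eta(F,Z)$ be the row vector of conditional class probabilities, and suppose that $\eta_k\ge\pi$ for all $k$. Let $a'\in\mathbb R^K$, and let $U$ be a $K\times K$ matrix with unit row sums, such that
\[
|a'-a|+|U-I|\le h\le c\pi
\]
for a sufficiently small $c$. Let $\nu_l$ be the signed measure that puts mass $U_{lk}$ at $a_k-a'_l$ for each $k$. Then
\[
\varphi_l(y)=\int\varphi(y-\xi)\,d\nu_l(\xi)
\]
is a probability density, and $\varphi_l/\varphi=1+O(h)$.

Suppose that $|\varphi_l-\varphi_1|\le\zeta\varphi$ for all $l$, and let $\lambda\in[0,1]$. Define $Q'$ by keeping $\gamma$ and the law of $(F,Z)$, and by using class probabilities $\eta U^{-1}$, class means $a'$, and error density $(1-\lambda)\varphi_1+\lambda\varphi_l$ in class $l$. Under any adaptive labeling scheme, the Kullback--Leibler divergence of the data under $Q'$ from the data under $Q$ is at most
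\[
C\{N(1-\lambda)^2\zeta^2+nh^2/\pi\}.
\]
\end{lemma}

\begin{proof}
The measure $\nu_l$ has total mass one. It consists of an atom of mass $1+O(h)$ within $h$ of zero, and other atoms of mass $O(h)$ at bounded locations. This gives the first assertion. The vector $\eta'=\eta U^{-1}=\eta+O(h)$ is positive and sums to one, so $Q'$ is well defined.

Under $Q$, the density of $Y-\gamma^\top Z$ given $(F,Z)$ is $f(y)=\sum_k\eta_k\varphi(y-a_k)$, which is comparable to $\varphi(y)$. By construction,
\[
\sum_l\eta'_l\,\varphi_l(y-a'_l)=\sum_{l,k}\eta'_lU_{lk}\,\varphi(y-a_k)=f(y).
\]
The corresponding density under $Q'$ is therefore
\[
f(y)+(1-\lambda)\sum_l\eta'_l\,(\varphi_1-\varphi_l)(y-a'_l).
\]
Its ratio to $f$ is $1+O((1-\lambda)\zeta)$, and it is also $1+O(h)$. The at most $2N$ records $(Y,F,Z)$ thus contribute at most $CN(1-\lambda)^2\zeta^2$.

Given all these records, the labels are independent under both laws. The conditional probability of class $k$ is at most $C\eta_k$ under $Q$. By Bayes' rule, passing to $Q'$ multiplies it by $1+O(h/\eta_k)$. The $\chi^2$ divergence for any one label is therefore at most
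\[
C\sum_k\eta_k(h/\eta_k)^2\le Ch^2/\pi,
\]
whatever the values of the records. The labeling rule is the same under both laws, so the chain rule gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The parametric twin accounts for the term $\tau$. So let $\beta\ne0$, and put $s=1+h$, where
\[
h=c_2\min\big\{\pi,\ \sqrt{\pi/n},\ (\tau+\omega)/|\beta|^{K+1}\big\}
\]
and $c_2$ is a small constant.

Let $P=P_{1,1}$. The polynomials $P,P^{(1)},\dots,P^{(K)}$ form a basis of those of degree at most $K$. So there is a unique operator $T=\sum_{j=0}^Kw_j\partial^j$ with $TP=P_{s,1}$. Both polynomials are monic, and the roots of each sum to zero. Hence $w_0=1$ and $w_1=0$. Since $P_{s,1}-P=O(h)$, the other coefficients are $O(h)$.

Let $\ell_k$ be the Lagrange polynomials for the nodes $x_1,\dots,x_K$, and set
\[
U_{lk}=(T\ell_k)(sx_l).
\]
Then $U=I+O(h)$. A polynomial $f$ of degree at most $K$ equals $\sum_kf(x_k)\ell_k$ plus a multiple of $P$, and $TP$ vanishes at $sx_l$. Therefore
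\begin{equation}\label{eq:quad}
\sum_kU_{lk}f(x_k)=(Tf)(sx_l).
\end{equation}
Taking $f=1$ shows that the rows of $U$ sum to one. We may thus apply Lemma~\ref{lem:twin} with $a_k=\beta x_k$ and $a'_l=s\beta x_l$, and with $Ch$ in place of $h$.

Taking $f(x)=(x-sx_l)^j$ in (\ref{eq:quad}) gives
\[
\int\xi^j\,d\nu_l=\beta^jj!\,w_j\qquad(0\le j\le K),
\]
which does not depend on $l$. In particular, each $\varphi_l$ has mean zero. Also, $\int|\xi|^{K+1}d|\nu_l|\le Ch|\beta|^{K+1}$. Expand $\varphi(y-\xi)$ to order $K$ in $\xi$. The remainder is at most $C|\xi|^{K+1}\varphi(y)$, so
\[
|\varphi_l-\varphi_1|\le\zeta\varphi,\qquad \zeta=Ch|\beta|^{K+1}\le Cc_2(\tau+\omega).
\]

Choose $\lambda=\omega/(\tau+\omega)$. Under $Q'$ the error has conditional mean zero, and its conditional moments of order at most $K+1$ vary by at most $C\lambda\zeta\le Cc_2\omega$. The bounds on $|\theta|$ and on the moments of $\varepsilon$ persist, because $Q$ satisfies them with $B/2$. Thus $Q'$ belongs to the model when $c_2$ is small. If $\omega=0$, then $\lambda=0$ and the error is independent.

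Finally, $(1-\lambda)\zeta\le Cc_2\tau$ and $nh^2/\pi\le c_2^2$, so the divergence is $O(c_2^2)$. Hence $Q'$ is a twin at distance $h|\beta|$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
Put $t=\sqrt{\pi/n}$, so that $\delta\le2t$. The minimum of $|\beta|t$ and $\tau/|\beta|^K$ is at most their weighted geometric mean $t^{K/(K+1)}\tau^{1/(K+1)}$. Theorem~\ref{thm:upper} gives the upper bound.

For the lower bound, let $F$ be uniform on the levels, $\Xh=F$ and $W=e(F)$. Given $F$, let $X$ take each other level with probability $c_3\pi$, where $c_3$ is a small constant. Take logistic errors, $\gamma=0$, and $\beta=\min\{1,(\tau/t)^{1/(K+1)}\}$. Theorem~\ref{thm:lower} provides a twin at distance $cr^*$. Its class probabilities differ from those of $Q$ by $O(c_2c_3\pi)$. So both distributions have $\sigma^2\le\pi$, and both satisfy Assumption 3 with $\kappa=1/(4K)$.
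\end{proof}

\subsection{Proof of Theorem~\ref{thm:cat}}

\begin{lemma}\label{lem:interp}
Let $\nu$ be a signed measure with at most $2K$ atoms, all in a fixed bounded interval $J$. Suppose that $|\int\xi^jd\nu|\le t$ for $0\le j\le2K-1$. Then, for every smooth $f$,
\[
\Big|\int f\,d\nu\Big|\le Ct\max_{j\le2K-1}\sup_J|f^{(j)}| .
\]
\end{lemma}

\begin{proof}
Replace $f$ by its interpolating polynomial at the atoms, which has degree at most $2K-1$. Its coefficients in Newton form are divided differences of $f$, and these are bounded by the derivatives of $f$.
\end{proof}

In this proof, $\delta$ stands for $n^{-1/2}$, so $\tau\le\delta$. By Chebyshev's inequality, with probability at least $1-\alpha$, the average $\E_n[We(X)^\top]$ is within $C\delta$ of $A$, and every $\E_N[WY^j]$ is within $C\tau$ of its mean. On this event, the true values of $\theta$, $A$ and the error moments satisfy the constraints. This proves honesty.

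\textit{Definition of $\rho$.} Stay on this event, and let $\theta'\in\C_{cat}$, with associated $A'$ and $(\mu_j)$. We have $|A'-A|\le C\delta$. For $n\ge n_0$, the matrix $A'$ therefore has a left inverse $A'^{+}$ of bounded norm, and $U=A'^{+}A=I+O(\delta)$.

On polynomials of degree at most $2K-1$, let $M=\sum_j\E\varepsilon^j\partial^j/j!$ and $M'=\sum_j\mu_j\partial^j/j!$. Multiplying the moment constraints by $A'^{+}$ gives
\[
\sum_kU_{lk}(Mf)(\theta_k)=(M'f)(\theta'_l)+O(\tau)
\]
for every such polynomial $f$ with bounded coefficients. Let $\nu_l$ put mass $U_{lk}$ at $\theta_k-\theta'_l$, and take $f(y)=M^{-1}(y-\theta'_l)^j$. Then $\int\xi^jd\nu_l$ is within $O(\tau)$ of $j!$ times the coefficient of $\partial^j$ in $M'M^{-1}$. That coefficient does not depend on $l$. It is $1$ for $j=0$ and $0$ for $j=1$. So, for a constant $C_1$, all $l$, and all $j\le2K-1$,
\begin{equation}\label{eq:feas}
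\begin{gathered}
|\theta'|\le B,\qquad |U-I|\le C_1\delta,\qquad \Big|\int\xi^j\,d(\nu_l-\nu_1)\Big|\le C_1\tau,\\
\Big|\int d\nu_l-1\Big|\le C_1\tau,\qquad \Big|\int\xi\,d\nu_l\Big|\le C_1\tau .
\end{gathered}
\end{equation}
Let $\rho$ be the supremum of $|\theta'-\theta|$ over all pairs $(\theta',U)$ that satisfy (\ref{eq:feas}). This number is not random, and $\C_{cat}$ lies within $\rho$ of $\theta$ on our event.

\textit{Part (a).} Take a pair satisfying (\ref{eq:feas}), and put
\[
\Delta=\max_l|\theta_l-\theta'_l|,\qquad R_0=(\tau/\delta)^{1/(2K-1)},\qquad R=\max\{\Delta,R_0\}.
\]
Note that $R\le C$. Fix a smooth function $\psi$ with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $f_\pm(\xi)=\xi\,\psi(\pm\xi/R)$. On a bounded interval, the derivatives of $f_\pm$ of order at most $2K-1$ are $O(R^{2-2K})$.

Let $k$ index the largest coordinate of $\theta$. All atoms of $\nu_k$ lie at or below $\Delta\le R$, so $\int f_+d\nu_k=0$. Lemma~\ref{lem:interp}, applied to $\nu_l-\nu_k$, gives $\int f_+d\nu_l=O(\tau R^{2-2K})$ for every $l$. Using the smallest coordinate of $\theta$, we get the same bound for $f_-$.

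The function $f_0(\xi)=\xi-f_+(\xi)-f_-(\xi)$ is bounded by $2R$ and equals $\xi$ on $[-R,R]$. Hence $\int f_0\,d\nu_l=\theta_l-\theta'_l+O(\delta R)$. Since $\int\xi\,d\nu_l=O(\tau)$, we conclude that
\[
\Delta\le C(\delta R+\tau R^{2-2K})\le C\delta\Delta+C\delta R_0 .
\]
For $n\ge n_0$ this gives $\Delta\le C\delta R_0$, which is (a).

\textit{Part (b).} Let $C_2$ be a large constant. If $\rho\le C_2\tau$, add $\tau$ to every coordinate of $\theta$. At the reduced sample sizes, this is a twin for the same reason as the parametric twin.

Otherwise, take a pair satisfying (\ref{eq:feas}) with $|\theta'-\theta|\ge\rho/2$. Change the diagonal of $U$ by $O(\tau)$ so that its rows sum to one. Then shift all coordinates of $\theta'$ by a common amount $O(\tau)$ so that $\int\xi\,d\nu_1=0$. The moments of $\nu_l-\nu_1$ are still $O(\tau)$, and $|\theta'-\theta|\ge\rho/4$ if $C_2$ is large. By (a), $|\theta'-\theta|+|U-I|\le C\delta$.

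Apply Lemma~\ref{lem:twin} with $a=\theta$, $a'=\theta'$, $h=C\delta$ and $\lambda=0$. Lemma~\ref{lem:interp}, applied to $\xi\mapsto\varphi(y-\xi)$, shows that we may take $\zeta=C\tau$. The resulting $Q'$ has an independent error with mean zero and density $\varphi_1=(1+O(\delta))\varphi$. It therefore belongs to the model for $n\ge n_0$. At sample sizes $\lfloor cn\rfloor$ and $\lfloor cN\rfloor$, the divergence is at most $Cc(N\tau^2+n\delta^2/\pi)=O(c/\pi)$. For small $c$, this makes $Q'$ a twin at distance $\rho/4$. \qed

\section{Using PolyIV in Practice}

The rates suggest three guidelines. They ignore constants and measure $\beta$ in units of the error's standard deviation.
\begin{enumerate}
\item Step 1 is rate-optimal by itself when $|\beta|$ is below $(n/(\pi N))^{1/(2K+2)}$. The polynomial restrictions matter for stronger effects and for very large unlabeled samples.
\item With the tolerance $\omega$, Step 2 improves the rate only if $\omega$ is small relative to $|\beta|^{K+1}\sqrt{\pi/n}$. This is a substantive assumption about the outcome, and it should be reported.
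\item The learner should be tuned for small $\sigma^2$ and large $\kappa$. Its errors need not be uncorrelated with anything.
\end{enumerate}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, T. W. and Rubin, H. (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \textit{Ann. Math. Statist.} 20.

Angelopoulos, A. N., Bates, S., Fannjiang, C., Jordan, M. I. and Zrnic, T. (2023). Prediction-powered inference. \textit{Science} 382.

Angrist, J. D. and Krueger, A. B. (1992). The effect of age at school entry on educational attainment: An application of instrumental variables with moments from two samples. \textit{J. Amer. Statist. Assoc.} 87.

Battaglia, L., Christensen, T., Hansen, S. and Sacher, S. (2025). Inference for regression with variables generated by AI or machine learning. arXiv:2402.15585.

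Chen, X., Hong, H. and Tarozzi, A. (2008). Semiparametric efficiency in GMM models with auxiliary data. \textit{Ann. Statist.} 36.

Chen, X., Hu, Y. and Lewbel, A. (2008). Nonparametric identification of regression models containing a misclassified dichotomous regressor without instruments. \textit{Economics Letters} 100.

Chen, X., Hu, Y. and Lewbel, A. (2009). Nonparametric identification and estimation of nonclassical errors-in-variables models without additional information. \textit{Statistica Sinica} 19.

DiTraglia, F. J. and Garc\'ia-Jimeno, C. (2019). Identifying the effect of a mis-classified, binary, endogenous regressor. \textit{J. Econometrics} 209.

Egami, N., Hinck, M., Stewart, B. M. and Wei, H. (2023). Using imperfect surrogates for downstream inference. \textit{NeurIPS}.

Egami, N. and Shin, S. (2026). Debiased inference for AI-generated data without gold-standard labels: Identification via multiple imperfect measurements. arXiv:2608.18294.

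Fong, C. and Tyler, M. (2021). Machine learning predictions as regression covariates. \textit{Political Analysis} 29.

Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. \textit{Ann. Statist.} 46.

Lindsay, B. G. (1989). Moment matrices: Applications in mixtures. \textit{Ann. Statist.} 17.

Loh, I. (2019). Nonparametric identification and estimation with independent, discrete instruments. arXiv:1906.05231.

Marcus, A. W., Spielman, D. A. and Srivastava, N. (2022). Finite free convolutions of polynomials. \textit{Probab. Theory Related Fields} 182.

Risebrow, B. M. and Berrett, T. B. (2026). Semi-supervised linear regression with missing covariates. arXiv:2602.13729.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. \textit{J. Amer. Statist. Assoc.} 89.

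\c{T}ifrea, A., Y\"uce, G., Sanyal, A. and Yang, F. (2023). Can semi-supervised learning use all the data effectively? A lower bound perspective. \textit{NeurIPS}.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \textit{Ann. Statist.} 48.

Yang, M., Adomavicius, G., Burtch, G. and Ren, Y. (2018). Mind the gap: Accounting for measurement error and misclassification in variables generated via data mining. \textit{Information Systems Research} 29.

Yang, M., McFowland III, E., Burtch, G. and Adomavicius, G. (2020). Achieving reliable causal inference with data-mined variables: A random forest approach to the measurement error problem. arXiv preprint.

Zrnic, T. and Cand\`es, E. J. (2024). Active statistical inference. \textit{ICML}.

\endgroup
\end{document}
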